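# How Much Can Interference Help Learning? An Exact Law for the Kernel Geometry of Photonic Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-photon interference changes the kernel of a photonic reservoir, but the size of the change has been known only from simulations of two to four photons. Here we determine it for every photon number $N$. For reservoir-averaged kernels on any number of modes, the geometric difference from distinguishable photons is at most the permanent of the photons' overlap matrix, and $4N+1$ inputs attain this value. It equals $N!$ at unit visibility. The law also holds, to any fixed relative accuracy, for a single Haar-random reservoir with polynomially many modes. In wide reservoirs, the gain in effective dimension grows as a power of the input dimension. We also prove advantages on tasks defined without reference to the kernels. With linear readouts, interference saves a factor $N^{(1-o(1))N}$ in shots in a random reservoir at any fixed nonzero visibility. In an explicit circuit it classifies a checkerboard in one shot, where distinguishable photons need exponentially many in every circuit.

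## I. Introduction

A photonic reservoir encodes data in the phases of an interferometer and trains a linear readout on photon-counting statistics [1]. The same device works with distinguishable photons, so the benefit of a good source has to be established separately. Experiments have found a higher feature rank without a resolved gain in accuracy [2], a gain mostly confined to training [3], and a gain on tasks designed from the kernels [4].

Kar and Babu [5] proposed comparing the two photon statistics through the geometric difference $g$ of Huang et al. [6]. Their simulations show about twice as many effective dimensions with interference. They also show a separation that starts linearly in the Hong–Ou–Mandel visibility $V$, then grows superlinearly, and retains about 80% of its value at $V=0.864$. Their analytic results concern two photons. Their $g$ drifts with sample size, and their learning advantage is large only on adversarial labels and does not grow from two to four photons.

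The closest analytic work treats other quantities. Haar second moments for identical bosons have been expressed through partial traces over particles [7,8]. The Fourier support and approximation power of multi-photon models have been studied [9,10]. The permanent of the overlap matrix is the known enhancement of events in which all photons leave through one port [11,12]. None of these compares the two reservoir kernels in all directions.

Here we make that comparison and find

$$g(V)=\operatorname{Per}S_V, \tag{1}$$

where $S_V$ is the $N\times N$ overlap matrix. The bunching factor thus governs kernels built entirely from collision-free events. We derive the spectrum, the visibility dependence and the retention for all $N$, and then prove shot advantages that grow with $N$. Proofs are in the Supplementary Notes.

## II. Reservoir States and Their Kernels

We use the architecture of [5]. An input $x\in[0,1]^d$ selects the $M$-mode circuit

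$$U(x)=U_{\rm res}\Phi(x)U_{\rm pre},\qquad \Phi(x)=\operatorname{diag}(e^{2\pi ix_1},\dots,e^{2\pi ix_d},1,\dots,1).$$

One photon enters each of the first $N\ge2$ modes. Let $A$ consist of the first $N$ columns of $U_{\rm pre}$. The columns of $\Phi(x)A$ form an orthonormal frame $a(x)=(a_1,\dots,a_N)$.

The matrix $S_V$ has unit diagonal and off-diagonal entries $\sqrt V$. Let $\mu(\sigma)$ count the points moved by a permutation $\sigma$, and let $\Pi_\sigma$ permute tensor factors. With $0^0=1$, define

$$J_N=\sum_{\sigma\in\mathcal S_N}V^{\mu(\sigma)/2}\Pi_\sigma,\qquad \gamma_N(V)=\sum_{\sigma\in\mathcal S_N}V^{\mu(\sigma)/2}=\operatorname{Per}S_V .$$

For a frame $a$, put $|a\rangle=a_1\otimes\dots\otimes a_N$ and $\Lambda_a=\sum_\sigma\Pi_\sigma|a\rangle\langle a|\Pi_\sigma^\dagger$. The encoded state is

$$\rho_V(x)=\frac{J_N\Lambda_{a(x)}}{N!}=\frac1{N!}\sum_{\sigma,\tau}V^{\mu(\sigma^{-1}\tau)/2}\bigotimes_{i=1}^N|a_{\sigma(i)}\rangle\langle a_{\tau(i)}| . \tag{2}$$

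A collision-free outcome $t$ is a set of $N$ output modes. It defines a frame $b_t$ made of the vectors $U_{\rm res}^\dagger e_l$, $l\in t$. The standard outcome probabilities [12] and their kernel are

$$P_V(t|x)=N!\,\langle b_t|\rho_V(x)|b_t\rangle,\qquad K_V(x,x')=\sum_tP_V(t|x)P_V(t|x'). \tag{3}$$

Distinguishable photons give $K_0$, and identical photons give $K_1$. These features are probabilities per trial. Section V treats renormalization after post-selection.

On a data set, the geometric difference $g(K,K')$ is the least $g$ for which the Gram matrices satisfy $K\preceq g^2K'$. It is the limit, as $\varepsilon\to0$, of the regularized quantity

$$g_\varepsilon=\lambda_{\max}\big(K^{1/2}(K'+\varepsilon\mathbb 1)^{-1}K^{1/2}\big)^{1/2}$$

used in [5].

## III. Spectral Broadening Grows with the Input Dimension

Fix $U_{\rm pre}$ on finitely many modes and let a Haar-random $U_{\rm res}$ become wide. With $\kappa=N!^2M^{-2N}\binom MN$, the kernel $K_V/\kappa$ converges in probability to

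$$K_V^\infty(x,x')=\sum_{r=0}^N\binom Nr\operatorname{Tr}\big[\rho_V^{(r)}(x)\rho_V^{(r)}(x')\big], \tag{4}$$

where $\rho^{(r)}$ is the $r$-particle reduced state (Note 1). The $r$th term contributes $\omega_r=\gamma_r(V^2)/r!$ to the trace (Note 2). This is $1/r!$ at $V=0$ and $1$ at $V=1$. The latter is the flat profile found for Gaussian permanents by Kalai and Kindler [13].

Let $D_V$ be the number of leading eigenvalues of $K_V^\infty$ on $L^2([0,1]^d)$ needed to reach 90% of the trace. Let $r_V$ be the least $r$ with $\omega_0+\dots+\omega_r\ge0.9\sum_s\omega_s$.

**Proposition 1 (effective dimension).** *Fix $N$ and $V$, and let $U_{\rm pre}$ be Haar random on the $d$ encoded modes. As $d\to\infty$, $D_V=d^{\,2r_V+o(1)}$ in probability. In particular,*

$$D_0=d^{\,4+o(1)},\qquad D_1=d^{\,2\lceil0.9(N+1)\rceil-2+o(1)}.$$

For three photons, the ratio $D_1/D_0$ is already $d^{2+o(1)}$.

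## IV. The Geometric Difference Is a Permanent

Let $d\ge2$. Every feature has Fourier support in

$$\Omega=\{n-n':\ n,n'\in\mathbb Z_{\ge0}^d,\ |n|_1,|n'|_1\le N\}.$$

Call a data set $\{x^{(i)}\}$ *resolving* if there are coefficients $c_i$ such that $\sum_ic_ie^{2\pi ik\cdot x^{(i)}}$ equals 1 at $k^*=N(e_1-e_2)$ and vanishes on the rest of $\Omega$.

Almost every set of at least $|\Omega|$ points is resolving, because the exponentials are analytic and linearly independent. So is any set containing the $4N+1$ points $(\theta,1-\theta,0,\dots,0)$ with $\theta=j/(4N+1)$, $0\le j\le4N$. Indeed, these points separate the values of $k_1-k_2\in[-2N,2N]$, and only $k^*$ has the value $2N$.

Write $\bar K_V$ for the Haar average of $K_V$ over $U_{\rm res}$. It is the limiting kernel, per reservoir, of many independent reservoirs read out together.

**Proposition 2 (permanent law).** *Let $M\ge\max(N,d)$ and $V\in[0,1]$.*

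*(a) For every $U_{\rm pre}$ and every data set, $g(\bar K_V,\bar K_0)\le\gamma_N(V)$.*

*(b) Suppose the data set is resolving and the first two rows of $A$ have no zero entry. Then $g(\bar K_V,\bar K_0)=\gamma_N(V)$. Moreover, $g(K_V,K_0)\ge\gamma_N(V)$ for each $U_{\rm res}$ whose first two columns have no zero entry.*

*The statements about $\bar K_V$ also hold when $U_{\rm pre}$ is Haar averaged.*

Part (a) is the main step. A bound on probabilities does not imply it, because $g$ involves signed combinations of inputs. We show that the transition operators for the two statistics commute, so that an operator inequality between them can be squared (Note 3). This argument applies to any linear-optical encoding.

The visibility dependence now follows. If $\Delta_j$ counts the derangements of $j$ points, then

$$g(V)=\sum_{j=0}^N\binom Nj\Delta_jV^{j/2}=1+\binom N2V+2\binom N3V^{3/2}+\cdots. \tag{5}$$

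The initial slope is exactly $\binom N2$, and $g$ is convex. For $N\ge3$, the ratio $(g-1)/V$ is strictly increasing. Linear onset therefore holds for every $N$, and strict superlinearity for every $N\ge3$.

Equation (8) in the Methods gives a second form, valid for $V>0$:

$$g(V)=N!\,V^{N/2}\sum_{j=0}^N\frac{(V^{-1/2}-1)^j}{j!}. \tag{6}$$

At fixed $V$, the retention consequently satisfies

$$R(V)=\frac{g(V)-1}{g(1)-1}\sim e^{1/\sqrt V-1}\,V^{N/2}\qquad(N\to\infty). \tag{7}$$

High retention at fixed source quality is a few-photon effect (Table I).

**Table I.** Retention from Eq. (6) at the two visibilities considered in [5].

| $N$ | 2 | 3 | 4 | 10 | 20 | 50 |
|---|---|---|---|---|---|---|
| $V=0.864$ | 86% | 84% | 80% | 52% | 25% | 3% |
| $V=0.972$ | 97% | 97% | 96% | 88% | 76% | 50% |

## V. Robustness of the Law

### A. A Single Reservoir

Polynomially many modes make averaging unnecessary. Throughout, $C$ denotes an absolute constant whose value may change between statements.

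**Proposition 3 (one Haar draw).** *Fix $U_{\rm pre}$ and $0<\delta\le1/2$. With probability at least $1-C(N+d)^8/(\delta^3M)$ over $U_{\rm res}$,*

$$g(K_V,K_0)\le(1+2\delta)\gamma_N(V)$$

*simultaneously for all $V$ and all data sets. Under the hypotheses of Proposition 2(b), $g$ therefore lies between $\gamma_N(V)$ and $(1+2\delta)\gamma_N(V)$.*

On this event, distinguishable photons can represent every function that interfering photons represent. The Euclidean norm of the readout grows by at most a factor $(1+2\delta)\gamma_N(V)$. In a wide reservoir, interference lowers the cost of functions without enlarging their span.

### B. Renormalized Features

The simulations of [5] divide the features by $Z_V(x)=\sum_tP_V(t|x)$. Fix the data set and $U_{\rm pre}$ as in Proposition 2(b), with $U_{\rm pre}$ acting on finitely many modes. For the renormalized kernels divided by $\kappa$,

$$\lim_{\varepsilon\to0}\lim_{M\to\infty}g_\varepsilon=\gamma_N(V),$$

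with the inner limit in probability (Note 3).

## VI. The Shot Advantage Grows with Photon Number

From $\nu$ shots at an input $x$, a linear readout returns $\hat f=\nu^{-1}\sum_{s=1}^\nu w(t_s)$. We allow arbitrary real weights on all outcomes, including collisions. For a target with $\mathbb Ef^2=1$, define

$$\mathcal E_V(f,\nu)=\inf_w\mathbb E(\hat f-f)^2,$$

averaging over inputs and shots. The quantity $1-\mathcal E_V$ is the finite-shot capacity of Hu et al. [14]. An error of 1 means that no readout improves on predicting zero.

First take uniform inputs and the stripe pattern $f(x)=\sqrt2\sin(2\pi Nx_1)$. Put

$$p=\prod_{j=1}^N|A_{1j}|^2,\qquad q=\prod_{j=1}^N\Big(1-\sum_{l\le d}|A_{lj}|^2\Big).$$

**Proposition 4 (stripes in a random reservoir).**

*(a) For every $U_{\rm res}$, $\mathcal E_0(f,\nu)\ge1-8\nu p$. With any number of distinguishable photons, one per occupied input mode, and any interferometers, the error on this target is at least $1-8\nu/N!$.*

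*(b) Fix $U_{\rm pre}$ with $pq>0$. With probability at least $1-C(N+d)^8/M$ over a Haar-random $U_{\rm res}$, for all $V>0$,*

$$\mathcal E_V(f,\nu)\le\frac{2\,(300/V)^N}{\nu\,N!\,pq}.$$

*The readout uses only collision-free outcomes.*

Suppose both interferometers are independent and Haar random, with $M\ge(N+d)^9$. Since $\mathbb E(1-q)\le Nd/M$, we have $q\ge1/2$ with probability tending to one as $N$ grows. Interference then reduces the shots needed for error $1/2$ by at least a constant times $N!(V/300)^N$. This is $N^{(1-o(1))N}$ at every fixed $V>0$, although the retention tends to zero when $V<1$.

The separation can be superpolynomial in the shot budget. Choose $A_{1j}=N^{-1/2}$ and leave modes $2,\dots,d$ dark, so that $p=N^{-N}$ and $q\ge1/4$. Then $\mathcal E_V\le8(820/V)^N/\nu$, while every distinguishable-photon circuit needs $\Omega(N!)$ shots.

A chosen circuit gives an exponential separation that is already visible at small $N$. Let $N=d$ be even, and draw $x$ uniformly from the cell centres $\{\frac18,\frac38,\frac58,\frac78\}^N$. The label is

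$$y(x)=\prod_{l=1}^N\operatorname{sign}\sin(4\pi x_l).$$

This is the $N$-dimensional version of the checkerboard on which [5] found no advantage with random circuits.

**Proposition 5 (checkerboard).**

*(a) For $N$ distinguishable photons, any $M$ and any interferometers,*

$$\mathcal E_0(y,\nu)\ge1-\nu(4/7)^{N/2}.$$

*Every single-shot classifier has accuracy at most $\frac12+\frac12(4/7)^{N/2}$.*

*(b) Let $M=N$, and let both interferometers consist of balanced beam splitters on the pairs $(1,2),(3,4),\dots$. Then*

$$\mathcal E_V(y,\nu)\le\frac1\nu\Big[\Big(\frac{3-V}{1+V}\Big)^{N/2}-1\Big].$$

At $V=1$, one shot gives the label with certainty. At $N=4$, no distinguishable-photon circuit reaches single-shot accuracy $0.67$. The shot advantage is exponential whenever $V>5/11$.

## VII. Comparison with the Numerical Record

The simulations of [5] use renormalized features of single small reservoirs, so exact agreement is not expected. Their retentions at $V=0.864$ are 83.1% and 80.3% for two and three photons. Equation (6) gives 86.4% and 84.0%.

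Their three-photon value $g=10.3\pm1.1$ exceeds $3!=6$ and increases with sample size. By Proposition 2(a), the averaged kernels cannot exceed 6 on any data set, even at their $M=12$. The excess must come from using one small reservoir, from renormalization, or from both. Their four-photon value $4.05$ lies below $4!$, which the law permits when the data are not resolving.

## VIII. Discussion

The protocol of [5] evaluates $g$ from simulated output distributions and leaves large photon numbers open. For averaged or sufficiently wide reservoirs, Eq. (6) gives the largest attainable $g$ in $O(N)$ arithmetic operations. Whether a particular task benefits still depends on that task. Propositions 4 and 5 give two families for which the benefit is provable and unbounded.

*Limitations.* We assume uniform overlaps and no loss or multiphoton emission. For a single small reservoir we prove only the lower bound on $g$, and only for unrenormalized features. The constants in Propositions 3 and 4 are not optimized, so these results are asymptotic. The learning bounds count shots per input for the best linear readout. They do not bound training-set size, do not cover nonlinear processing of several shots, and do not imply hardness for classical computers.

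## Methods

### Elementary Identities

Summing over the subsets that contain the support of a permutation gives

$$J_N=\sum_{I\subseteq[N]}V^{|I|/2}(1-\sqrt V)^{N-|I|}\sum_{\sigma\in\mathcal S_I}\Pi_\sigma . \tag{8}$$

Each inner sum is a positive multiple of a projector. With the triangle inequality, this gives $0\preceq J_N\preceq\gamma_N\mathbb 1$. Evaluating Eq. (8) on a symmetric tensor gives Eq. (6). Both $J_N$ and $\Lambda_a$ commute with all permutations. Also, $\gamma_r\le\gamma_N$ for $r\le N$, and $\gamma_N\ge N!V^{N/2}$.

Tracing out the last $N-r$ factors of Eq. (2) forces $\sigma(i)=\tau(i)$ for $i>r$, by orthonormality. Hence

$$\rho_V^{(r)}=J_r\rho_0^{(r)},\qquad \rho_0^{(r)}=\frac{(N-r)!}{N!}\sum_{|I|=r}\Lambda_{a_I}, \tag{9}$$

where $a_I$ is the subframe indexed by $I$.

### Published Results Used

1. **Schur–Weyl duality.** An operator commuting with $U^{\otimes k}$ for every unitary $U$ is a linear combination of permutation operators.
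2. **Haar moments [15].** For Haar-random $U$, each moment of fixed degree in the entries of $\sqrt M\,U$ and their conjugates differs by $O(1/M)$ from its value for independent standard complex Gaussians. The constant depends only on the degree.
3. **Arias-de-Reyna's inequality [16].** For unit vectors $u_1,\dots,u_N$ in a complex Hilbert space, some unit vector $v$ in their span has $\prod_j|\langle v,u_j\rangle|\ge N^{-N/2}$.
4. **Minc's inequality [17].** A square 0–1 matrix with row sums $r_j$ has permanent at most $\prod_j(r_j+\sqrt2)/(1+\sqrt2)$.

# Supplementary Information

## Note 1: Concentration in a wide reservoir

Fix $U_{\rm pre}$. Let $\mathcal H$ be the span of $e_1,\dots,e_d$ and the columns of $A$. It has dimension $m\le N+d$, and $\mathcal H^{\otimes N}$ supports every $\rho_V(x)$. Norms and inner products of operators below are Hilbert–Schmidt.

Let $z_l$ be $\sqrt M$ times the projection of $U_{\rm res}^\dagger e_l$ onto $\mathcal H$, and put $\phi_l=z_lz_l^\dagger$. For a fixed set $B$ of modes and $k=2,3$, define

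$$\epsilon_k(B)=\Big\|\frac1{|B|}\sum_{l\in B}\phi_l^{\otimes k}-\sum_{\pi\in\mathcal S_k}\Pi_\pi\Big\|.$$

Then

$$\mathbb E\,\epsilon_k(B)^2\le Cm^{2k}/|B|. \tag{10}$$

Indeed, the subtracted operator is the Gaussian mean, by Wick's formula. Each of the $m^{2k}$ entries of the difference is an average of $|B|$ terms. By the Haar moment estimate, each term has second moment $O(1)$, and distinct terms have cross moment $O(1/M)$.

On operators $h$ on $\mathcal H$, define

$$F_Bh=\frac1{|B|}\sum_{l\in B}\phi_l\operatorname{Tr}(\phi_lh),\qquad Fh=h+(\operatorname{Tr}h)\mathbb 1 .$$

The entries of $F_B-F$ are a rearrangement of those defining $\epsilon_2(B)$. Since $F\succeq\mathrm{Id}$,

$$\epsilon_2(B)\le\eta\quad\Longrightarrow\quad(1-\eta)F\preceq F_B\preceq(1+\eta)F. \tag{11}$$

**Lemma 1.** *Let $0<\delta\le1/2$. With probability at least $1-C(N+d)^8/(\delta^3M)$, for all $V$ and all data sets,*

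$$(1-\delta)K_V^\infty\preceq K_V/\kappa\preceq(1+\delta)K_V^\infty .$$

*Proof.* We may assume $M\ge8N^2/\delta$, since otherwise the claim is vacuous for large $C$. Let $\Xi$ be the average of $F_{\{l_1\}}\otimes\dots\otimes F_{\{l_N\}}$ over tuples of distinct modes. For $X=\sum_ic_i\rho_V(x^{(i)})$, Eq. (3) and permutation invariance give

$$c^\dagger K_Vc=\kappa\langle X,\Xi X\rangle.$$

Expanding $F^{\otimes N}$ gives

$$\langle X,F^{\otimes N}X\rangle=\sum_r\binom Nr\|X^{(r)}\|^2=c^\dagger K_V^\infty c. \tag{12}$$

It suffices to compare $\Xi$ with $F^{\otimes N}$. Set $\eta=\delta/(4N)$ and call $B$ good if $\epsilon_2(B)\le\eta$.

By Eq. (10), the set $[M]$ is good except with probability $Cm^4/(M\eta^2)$. Adding the tuples with repeated modes then gives

$$\Xi\preceq\frac{F_{[M]}^{\otimes N}}{1-N^2/(2M)}\preceq\frac{e^{\delta/4}}{1-\delta/16}F^{\otimes N}\preceq(1+\delta)F^{\otimes N}.$$

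For the lower bound, put $L=\lfloor M/N\rfloor\ge M/(2N)$. The operator $\Xi$ is also the average of $F_{B_1}\otimes\dots\otimes F_{B_N}$ over all choices of disjoint sets of size $L$. The expected fraction of choices containing a set that is not good is at most $CNm^4/(L\eta^2)$. By Markov's inequality, this fraction is at most $\delta/2$ except with probability $CN^4m^4/(\delta^3M)$. Discarding those choices and using Eq. (11),

$$\Xi\succeq(1-\delta/2)(1-\eta)^NF^{\otimes N}\succeq(1-\delta)F^{\otimes N}.\qquad\square$$

The next lemma uses dual-frame weights, as in quantum extreme learning machines [18].

**Lemma 2.** *With probability at least $1-C(N+d)^8/M$, the following holds. For each operator $h$ on $\mathcal H$ with $\|h\|\le1$, there are complex weights $w$ on collision-free outcomes such that, for all $x$ and $V$,*

$$\sum_tw(t)P_V(t|x)=\operatorname{Tr}[\rho_V(x)h^{\otimes N}],\qquad\sum_t|w(t)|^2P_V(t|x)\le110^N.$$

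*Proof.* Fix disjoint sets $B_1,\dots,B_N$ of size $L=\lfloor M/N\rfloor$. By Eq. (10), all satisfy $\epsilon_2\le1/2$ and $\epsilon_3\le1$, except with probability $CN^2m^6/M$. On this event $F_{B_i}\succeq F/2\succeq\mathrm{Id}/2$.

Put $G_i=F_{B_i}^{-1}h$ and $u_i(l)=(M/L)\operatorname{Tr}(\phi_lG_i)$ for $l\in B_i$. Then $\sum_lu_i(l)\phi_l/M=h$. Set $w(t)=\prod_iu_i(l_i)/N!$ if $t$ contains one mode $l_i$ from each $B_i$, and $w(t)=0$ otherwise. Equation (3) gives the stated mean.

The second moment is $\operatorname{Tr}[\rho_V\bigotimes_iH_i]/N!$, where $H_i=\sum_l|u_i(l)|^2\phi_l/M$. For a unit vector $v$,

$$\frac LM\langle v,H_iv\rangle=\operatorname{Tr}\Big[\frac1L\sum_{l\in B_i}\phi_l^{\otimes3}\,(G_i\otimes G_i^\dagger\otimes vv^\dagger)\Big].$$

The six permutations in the Gaussian mean contribute

$$|\operatorname{Tr}G_i|^2+\|G_i\|^2+2\operatorname{Re}\big(\overline{\operatorname{Tr}G_i}\langle v,G_iv\rangle\big)+\|G_iv\|^2+\|G_i^\dagger v\|^2,$$

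which is at most $2|\operatorname{Tr}G_i|^2+4\|G_i\|^2$. The deviation from that mean contributes at most $\|G_i\|^2$. The total is at most

$$5\langle G_i,FG_i\rangle\le10\langle h,F_{B_i}^{-1}h\rangle\le20 .$$

Thus $0\preceq H_i\preceq40N\,\mathbb 1$. The second moment is at most $(40N)^N/N!\le(40e)^N\le110^N$. $\square$

## Note 2: Spectrum of the wide-reservoir kernel

*Proof of Proposition 1.* The operators $\Lambda_{a_I}$ in Eq. (9) are mutually orthogonal projectors commuting with $J_r$. They satisfy $\operatorname{Tr}[J_r^2\Lambda_{a_I}]=r!\,\gamma_r(V^2)$. Hence

$$\binom Nr\operatorname{Tr}\big[(\rho_V^{(r)})^2\big]=\frac{\gamma_r(V^2)}{r!}=\omega_r .$$

For $s$-tuples $l,l'$ of modes, the entries of the reduced state have the form

$$\langle l|\rho_V^{(s)}(x)|l'\rangle=\beta_{ll'}\,e^{2\pi i(n(l)-n(l'))\cdot x}, \tag{13}$$

where $n(l)$ lists the occupations of the encoded modes. Fourier modes therefore diagonalize Eq. (4). The pair $(l,l')$ adds $\binom Ns|\beta_{ll'}|^2$ to the eigenvalue at frequency $n(l)-n(l')$.

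The terms with $s\le r_V$ use at most $d^{2r_V}$ frequencies and carry at least 90% of the trace. Thus $D_V\le d^{2r_V}$.

For the converse, let $\lambda=\max|A_{lj}|^2$. Since $\Pr(|A_{lj}|^2>u)=(1-u)^{d-1}$, we have $\lambda=O(\log d/d)$ with probability tending to one. Equation (9) gives $|\beta_{ll'}|\le s!\lambda^s$.

At most $s^2d^{2s-1}$ pairs of tuples share a mode, so their total contribution is $o(1)$. For the other pairs, the frequency determines both tuples up to order. Their contribution to any one eigenvalue is $O(\lambda^{2s})$. Any $D$ eigenvalues consequently sum to at most

$$\sum_{s<r_V}\omega_s+o(1)+O(D\lambda^{2r_V}).$$

The first term falls short of 90% of the trace by a positive constant. Hence $D_V=\Omega(\lambda^{-2r_V})$, which is at least $d^{2r_V-o(1)}$.

At $V=0$, the total weight lies between $5/2$ and $e$. Since $2<0.9\cdot5/2$ and $5/2>0.9e$, we get $r_0=2$. At $V=1$, all weights equal 1, so $r_1=\lceil0.9(N+1)\rceil-1$. $\square$

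## Note 3: The permanent law

*Proof of Proposition 2(a).* Give the space of orthonormal $N$-frames in $\mathbb C^M$ its invariant probability measure. Define the real symmetric kernel

$$T_V(a,b)=\frac{\operatorname{Tr}[J_N\Lambda_a\Lambda_b]}{N!}=\langle a|J_N\Lambda_b|a\rangle ,$$

and regard it as an integral operator. We have $P_V(t|x)=T_V(a(x),b_t)$, and each $b_t$ is uniformly distributed. Therefore

$$\bar K_V(x,x')=\binom MN\,(T_V^2)\big(a(x),a(x')\big), \tag{14}$$

where $T_V^2$ is the operator square.

For a square-integrable function $f$ on frames, put $W=\int f(b)\Lambda_b\,db$. Then $\langle f,T_Vf\rangle=\operatorname{Tr}[J_NW^\dagger W]/N!$, so

$$0\preceq T_V\preceq\gamma_NT_0. \tag{15}$$

We next show that $T_V$ and $T_0$ commute, using a version of Gelfand's symmetry argument. The kernel of their product is

$$(T_VT_0)(a,a')=\langle a\otimes a'|Y|a\otimes a'\rangle,\qquad Y=\int(J_N\Lambda_b)\otimes\Lambda_b\,db .$$

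The operator $Y$ commutes with every $U^{\otimes2N}$. Schur–Weyl duality gives $Y=\sum_{\pi\in\mathcal S_{2N}}y_\pi\Pi_\pi$. It also commutes with the subgroup $\mathcal S_N\times\mathcal S_N$ that permutes each half of the tensor factors. By averaging, we may choose $y_\pi$ invariant under conjugation by this subgroup.

Suppose $\pi$ sends a point to a different point in the same half. Then $\langle a\otimes a'|\Pi_\pi|a\otimes a'\rangle$ contains the inner product of two distinct vectors of one frame, and vanishes. Only permutations whose nontrivial cycles alternate between the halves can contribute.

An alternating cycle uses equally many points from each half. Two such permutations with the same cycle type are therefore conjugate under $\mathcal S_N\times\mathcal S_N$: match their cycles starting from points in the first half, and then match the fixed points in each half.

Exchanging $a$ and $a'$ conjugates $\pi$ by the swap of the halves. This preserves alternation and cycle type, and hence preserves $y_\pi$. The kernel of $T_VT_0$ is thus symmetric. Since both factors have symmetric kernels, $T_VT_0=T_0T_V$.

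By Eq. (15), the operator

$$\gamma_N^2T_0^2-T_V^2=(\gamma_NT_0-T_V)(\gamma_NT_0+T_V)$$

is a product of commuting positive operators, so it is positive. Its kernel is continuous and the measure has full support. Every finite Gram matrix of that kernel is therefore positive semidefinite. Equation (14) gives $\bar K_V\preceq\gamma_N^2\bar K_0$. $\square$

*Proof of Proposition 2(b).* Take the coefficients $c_i$ of a resolving set. In Eq. (13) with $s=N$, only $l=(1,\dots,1)$ and $l'=(2,\dots,2)$ produce the frequency $k^*$. For this entry, the product of amplitudes in Eq. (2) is independent of $\sigma$ and $\tau$. Hence

$$\sum_ic_i\rho_V(x^{(i)})=\gamma_N(V)\prod_jA_{1j}\overline{A_{2j}}\;\big(|e_1\rangle\langle e_2|\big)^{\otimes N}. \tag{16}$$

It follows that $c^\dagger K_Vc=\gamma_N^2\,c^\dagger K_0c$ for every pair of interferometers. Moreover,

$$c^\dagger K_0c=N!^2\prod_j|A_{1j}A_{2j}|^2\sum_t\prod_{l\in t}|(U_{\rm res})_{l1}(U_{\rm res})_{l2}|^2 .$$

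This is positive under the stated conditions, which Haar unitaries satisfy almost surely. The lower bound follows for each draw, and after averaging over either interferometer. The inequality in part (a) also survives averaging over $U_{\rm pre}$. $\square$

*Proof of Proposition 3.* Let $X_V=\sum_ic_i\rho_V(x^{(i)})$ for arbitrary $c$. Equation (9) gives

$$\|X_V^{(r)}\|=\|J_rX_0^{(r)}\|\le\gamma_N\|X_0^{(r)}\|.$$

By Eq. (12), $K_V^\infty\preceq\gamma_N^2K_0^\infty$. On the event of Lemma 1,

$$g(K_V,K_0)\le\gamma_N\sqrt{\frac{1+\delta}{1-\delta}}\le(1+2\delta)\gamma_N .\qquad\square$$

*Renormalization.* With $N$ and $\mathcal H$ fixed, the Haar moment estimate gives

$$\mathbb EZ_V(x)=N!\binom MNM^{-N}\operatorname{Tr}\big[\rho_V(x)\,\mathbb E(\phi_1\otimes\dots\otimes\phi_N)\big]\to1 .$$

Since $Z_V\le1$, it converges to 1 in probability. By Lemma 1, the renormalized Gram matrices divided by $\kappa$ converge to $K_V^\infty$. For $\varepsilon>0$, $g_\varepsilon$ is continuous in both matrices. Finally, the preceding proof and Eq. (16) give $g(K_V^\infty,K_0^\infty)=\gamma_N$. This proves the limit in Section V.B.

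## Note 4: Shot bounds for stripes

Write $P_t=P(t|x)$, and define

$$\chi(f)=\sum_t\frac{(\mathbb E_xfP_t)^2}{\mathbb E_xP_t},$$

omitting outcomes of probability zero. Every linear readout has $\mathbb E\hat f^2\ge\nu^{-1}\sum_tw(t)^2\,\mathbb E_xP_t$. Cauchy–Schwarz then gives $(\mathbb Ef\hat f)^2\le\nu\chi(f)\,\mathbb E\hat f^2$. Expanding the squared error and minimizing over $\mathbb E\hat f^2$ yields

$$\mathcal E(f,\nu)\ge1-\nu\chi(f). \tag{17}$$

For the lower bounds, we also tell the readout which distinguishable photon reached which detector. This can only reduce the error. An outcome is then an ordered tuple $t$, possibly with repeated modes, and

$$P_t=|\psi_t(x)|^2,\qquad\psi_t(x)=\sum_ne^{2\pi in\cdot x}\psi_{n,t}.$$

Here $n$ lists the occupations of the encoded modes. By unitarity, $\sum_t|\psi_{n,t}|^2$ is the probability of $n$ when photon $j$ independently chooses mode $l$ with probability $|A_{lj}|^2$.

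*Proof of Proposition 4(a).* Split $\psi_t=\alpha_t+\beta_t$, where $\alpha_t$ contains the terms with $n_1<N$. The function $|\alpha_t|^2$ has only frequencies $|k_1|<N$, so it is orthogonal to $f$. Also, $\|\alpha_t\|_2\le\|\psi_t\|_2$ and

$$\big||\psi_t|^2-|\alpha_t|^2\big|\le|\beta_t|\,(|\psi_t|+|\alpha_t|).$$

Thus $|\mathbb E_xfP_t|\le2\sqrt2\,\|\beta_t\|_2\|\psi_t\|_2$, and

$$\chi(f)\le8\sum_t\|\beta_t\|_2^2=8\Pr(n_1\ge N).$$

With $N$ photons this probability is $p$. With any number of photons, a union bound over $N$-subsets bounds it by $(\sum_j|A_{1j}|^2)^N/N!\le1/N!$. Equation (17) gives both claims. $\square$

*Proof of Proposition 4(b).* Apply Arias-de-Reyna's inequality to the normalized projections of the columns of $A$ onto the unencoded modes. It gives a unit vector $v\in\mathcal H$, supported on those modes, with $\prod_j|\langle v,a_j\rangle|^2\ge qN^{-N}$. For $h=|v\rangle\langle e_1|$, Eq. (2) gives

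$$\operatorname{Tr}[\rho_V(x)h^{\otimes N}]=\zeta e^{2\pi iNx_1},\qquad|\zeta|^2\ge\gamma_N^2\,pq\,N^{-N}\ge(V/e)^NN!\,pq .$$

Take $w$ from Lemma 2. The real readout $\sqrt2\operatorname{Im}(w/\zeta)$ has mean $f(x)$ and single-shot variance at most $2\cdot110^N/|\zeta|^2$. Averaging $\nu$ shots and using $110e<300$ completes the proof. $\square$

## Note 5: Shot bounds for the checkerboard

Write $x_l=(\xi_l+\frac12)/4$ with $\xi_l\in\{0,1,2,3\}$, so that $y=(-1)^{\sum_l\xi_l}$.

*Proof of Proposition 5(a).* Use the amplitudes of Note 4. The pair $(n,n')$ contributes to $\mathbb E_xyP_t$ only if $n_l-n'_l\equiv2\pmod4$ for every $l$. This requires $n_l+n'_l\ge2$ in all $N$ coordinates, while $|n|_1,|n'|_1\le N$. Hence $n=2\cdot\mathbf 1_I$ and $n'=2\cdot\mathbf 1_{I^c}$ for some $I\subset[N]$ of size $N/2$.

The arithmetic–geometric mean inequality now gives

$$\sum_t|\mathbb E_xyP_t|\le\sum_{|I|=N/2}\Pr(n=2\cdot\mathbf 1_I)=:\vartheta .$$

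Single-shot accuracy is therefore at most $(1+\vartheta)/2$. Since $|\mathbb E_xyP_t|\le\mathbb E_xP_t$, we also have $\chi(y)\le\vartheta$. By Eq. (17), it remains to prove $\vartheta\le(4/7)^{N/2}$.

Let $Q_{lj}=|A_{lj}|^2$ for $l,j\le N$, and put $\Gamma=Q^\top Q$. The row and column sums of $Q$ are at most 1. Thus $\Gamma$ has row sums at most 1, and $0\preceq\Gamma\preceq\mathbb 1$.

For $j\ne j'$, the entry $\Gamma_{jj'}$ is the probability that photons $j$ and $j'$ share an encoded mode. The event counted by $\vartheta$ pairs up all photons. A union bound over perfect matchings gives $\vartheta\le\operatorname{haf}\Gamma^\circ$, where $\Gamma^\circ$ is $\Gamma$ with zero diagonal.

We use the known inequality $(\operatorname{haf}\Gamma^\circ)^2\le\operatorname{Per}\Gamma^\circ$ [19]. It holds because a union of two matchings with $c$ cycles of length at least four arises from $2^c$ ordered pairs of matchings and has $2^c$ orientations.

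Put $s=\Gamma_{jj}$. Row $j$ of $\Gamma^\circ$ has sum at most $1-s$. Its largest entry $m_j$ is at most $\sqrt{s(1-s)}$, because $\Gamma^2\preceq\Gamma$. Write this row as the integral, over $0<u<m_j$, of the 0–1 row marking the entries greater than $u$. Multilinearity and Minc's inequality bound $\operatorname{Per}\Gamma^\circ$ by a product of $N$ factors, each at most

$$\frac{1-s+\sqrt{2s(1-s)}}{1+\sqrt2}\le\frac{1+\sqrt3}{2(1+\sqrt2)}<\frac47 .$$

The first inequality follows by substituting $s=(1-\cos\theta)/2$. Thus $\vartheta^2\le(4/7)^N$. $\square$

*Proof of Proposition 5(b).* Each pair of modes forms a two-photon Mach–Zehnder interferometer [20] with phase difference $\pi(\xi-\xi')/2$. Only permutations within pairs contribute to the outcome probabilities, and their weights multiply. The pairs are therefore independent.

If $\xi+\xi'$ is even, the interferometer is a permutation up to phases, and a coincidence is certain. If $\xi+\xi'$ is odd, it is a balanced splitter, and the coincidence probability is $(1-V)/2$.

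Assign weight $1$ to a coincidence and weight $-(3-V)/(1+V)$ otherwise. The conditional mean is $(-1)^{\xi+\xi'}$. The second moment, averaged over inputs, is

$$\frac{3-V}4+\frac{1+V}4\Big(\frac{3-V}{1+V}\Big)^2=\frac{3-V}{1+V}.$$

Let $w(t)$ be the product of these weights over the $N/2$ pairs. It has conditional mean $y(x)$ and average second moment $((3-V)/(1+V))^{N/2}$. Subtracting $\mathbb Ey^2=1$ and dividing by $\nu$ gives the claim. $\square$
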